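# The maximum eigenvalue of real Wishart product matrices with arbitrary depth and correlations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the location and the order of fluctuations of the maximum eigenvalue of a real Wishart product matrix, uniformly in the depth, the widths and the row and column covariances. The location is the minimum $\lambda_+$ of an explicit scalar function $z(m)$. The relative fluctuations have exact order $\delta$, the cube root of the curvature of $\log z$ at its minimum, whenever $\delta$ is small. We then show that $\lambda_{\max}/\lambda_+\to1$ if and only if the inverse participation ratios of the covariances, with the largest one removed, have vanishing sum. This proves the replica prediction of Zavatone-Veth and Pehlevan for the maximum eigenvalue, extends it to column correlations, outliers and growing depth, and identifies exactly when it fails.

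## 1 Introduction

We study the maximum eigenvalue $\lambda_{\max}$ of the Wishart product matrix

$$
\mathbf K=\mathbf Y^\top\mathbf Y,\qquad \mathbf Y=\boldsymbol\Sigma_L^{1/2}\mathbf Z_L\cdots\boldsymbol\Sigma_1^{1/2}\mathbf Z_1\boldsymbol\Sigma_0^{1/2},\qquad L\ge1 .
$$

The matrices $\mathbf Z_\ell\in\mathbb R^{n_\ell\times n_{\ell-1}}$ are independent, with independent standard Gaussian entries. The *layers* $\boldsymbol\Sigma_0,\dots,\boldsymbol\Sigma_L$ are arbitrary nonzero positive semidefinite matrices. This is the structured ensemble of Zavatone-Veth and Pehlevan [1]: $\boldsymbol\Sigma_0$ is their column covariance $\boldsymbol\Gamma_1$, and $\boldsymbol\Sigma_\ell$ is their effective row covariance divided by $n_\ell$.

Ref. [1] uses the replica method to derive an equation for the spectral edges. That derivation is not rigorous. It assumes fixed depth, proportional widths, limiting covariance spectra and $\boldsymbol\Gamma_1=\mathbf I$, and it leaves open which solution gives the edge. For the upper edge we remove all of these restrictions and find the exact order of the error. We do not treat the minimum eigenvalue, and we do not identify limiting distributions.

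### 1.1 Wishart product matrices in applications and in earlier work

The matrix $\mathbf K$ describes layered communication channels [2] and the kernel of a deep linear network [1]. Existing results on its maximum eigenvalue fall into three classes.

- **Fixed depth.** The limiting spectrum follows from the $S$-transform [3,2], and its edges for unstructured factors were found in [4]. Strong convergence and intrinsic freeness [5,6] locate the extreme eigenvalues of fixed polynomials in Gaussian matrices. They do not give depth-uniform estimates at the scale of the fluctuations.
- **Depth one.** Tracy–Widom fluctuations and outliers are understood for doubly correlated matrices, under regularity assumptions on the covariances and the edge [7,8].
- **Growing depth, unstructured factors.** The complex case is solved in [9], and non-asymptotic estimates of real Lyapunov exponents are given in [10]. The closest result to ours is due to Liu and Zou [11], who prove the GOE Tracy–Widom law for products of $L=o(n)$ square real Ginibre matrices.

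For the ensemble in [11], that theorem is more precise than ours. To our knowledge, no earlier result covers arbitrary covariances at growing depth, even to leading order.

### 1.2 Roadmap

- In §2, we define $\lambda_+$ and $\delta$, state the two theorems and give examples.
- In §3, we reduce the first theorem to three estimates, whose proofs are deferred to Appendices A–D.
- In §4, we discuss what remains open.
- In Appendix E, we prove the second theorem.

## 2 Variational approach to computing the maximum eigenvalue

We write $\lesssim$ and $\asymp$ for bounds up to absolute constants. A subscript, as in $\lesssim_\nu$, lists the parameters on which the constants may depend. No constant depends on the depth, the widths or the covariances. We write $\|\cdot\|$ and $\|\cdot\|_F$ for the operator and Frobenius norms.

### 2.1 The edge and its curvature

For $\mathbf A\succeq0$ with eigenvalues $\lambda_i$, and for $x>\|\mathbf A\|$, put

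$$
y_i=\frac{\lambda_i}{x-\lambda_i},\qquad P_k(\mathbf A,x)=\sum_i y_i^k,\qquad \Psi(\mathbf A,x)=-\log\det(\mathbf I-\mathbf A/x).
$$

For $m>0$, let $\zeta_j(m)>\|\boldsymbol\Sigma_j\|$ be the unique solution of $P_1(\boldsymbol\Sigma_j,\zeta_j)=m$. Define

$$
X_j=P_2(\boldsymbol\Sigma_j,\zeta_j),\qquad T_j=P_3(\boldsymbol\Sigma_j,\zeta_j),\qquad e_j=\frac{X_j}{m+X_j},\qquad z(m)=m^L\prod_{j=0}^L\zeta_j(m).
$$

With $m=n_0M$, the last formula is the self-consistent equation of [1] for the moment generating function $M$, evaluated at finite size.

Let $\varphi=\log z$. Since $(\log\zeta_j)'=-1/(m+X_j)$, we have $m\varphi'=\sum_je_j-1$. Each $e_j$ increases strictly from $0$ to $1$ (Appendix A). Hence $z$ has exactly one critical point $m_*\in(0,\infty)$, which is its minimum. We set

$$
\boxed{\ \lambda_+=\min_{m>0}z(m)=z(m_*),\qquad \delta=\varphi''(m_*)^{1/3}.\ }
$$

When $\boldsymbol\Sigma_0=\mathbf I$, the equation $\varphi'=0$ is the edge condition of [1]. The description of a free spectral edge as a minimum is in the spirit of Lehner's formula [12].

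### 2.2 Maximum eigenvalue for structured factors

**Theorem 1.**

(i) *For every $\varepsilon>0$ there are $C_\varepsilon,\delta_\varepsilon>0$, depending only on $\varepsilon$, such that every ensemble with $\delta\le\delta_\varepsilon$ satisfies*

$$
\mathbb P\big(|\log(\lambda_{\max}/\lambda_+)|\le C_\varepsilon\delta\big)\ge1-\varepsilon .
$$

(ii) *There is an absolute $c>0$ such that every ensemble with $\delta\le c$ satisfies*

$$
\sup_{y\in\mathbb R}\mathbb P\big(|\log\lambda_{\max}-y|\le c\delta\big)\le1-c .
$$

Thus the order $\delta$ in (i) is sharp for each ensemble separately, and no other centering improves it.

To describe when $\delta$ is small, define

$$
\rho_j=\frac{\operatorname{tr}\boldsymbol\Sigma_j^2}{(\operatorname{tr}\boldsymbol\Sigma_j)^2},\qquad \varpi=\sum_{j=0}^L\rho_j-\max_j\rho_j .
$$

**Theorem 2.** *For any sequence of ensembles, the following are equivalent:*

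(a) $\lambda_{\max}/\lambda_+\to1$ *in probability;*

(b) $\delta\to0$;

(c) $\varpi\to0$.

*Moreover, $\delta\lesssim\varpi^{1/4}$ whenever $\varpi\le1/16$.*

### 2.3 Unstructured and spiked factors

For unstructured factors, $z(m)=(1+n_0/m)\prod_{\ell\ge1}(1+m/n_\ell)$ and $\rho_j=1/n_j$. The edge formula of [4] is therefore asymptotically correct exactly when $\sum_jn_j^{-1}-\max_jn_j^{-1}\to0$. If all widths equal $n$, then

$$
m_*=\frac nL,\qquad \lambda_+=\frac{(L+1)^{L+1}}{L^L},\qquad \delta=\frac{L}{(L+1)^{1/3}n^{2/3}} .
$$

The Tracy–Widom scale found in [11] is exactly $2^{-1/3}\delta$.

Now replace $\boldsymbol\Sigma_0$ by $\operatorname{diag}(1+uL,1,\dots,1)$, with $u>0$ fixed and $L=o(n)$.

- For $u<1$, the spike has $y_1=O(1)$ at $m_*$, and $\delta\asymp_u(L/n)^{2/3}$.
- For $u>1$, one has $m_*\sim n/(uL)$ and $y_1^2\asymp_um_*$, so that $\delta\asymp_u(L/n)^{1/2}$.

The same formula thus covers both sides of the outlier transition [13], at every depth $L=o(n)$.

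## 3 Dynamical approach to locating the edge

### 3.1 Groups of layers

Write $\mathbf A*\mathbf B=\mathbf A^{1/2}\mathbf Z\mathbf B\mathbf Z^\top\mathbf A^{1/2}$, where $\mathbf Z$ is a fresh standard Gaussian matrix. By orthogonal invariance, the law of its nonzero spectrum depends only on the nonzero spectra of $\mathbf A$ and $\mathbf B$. We always restrict matrices to their ranges, so that they are invertible.

On laws of nonzero spectra, $*$ is commutative by transposition. It is associative because both bracketings of three matrices give the squared singular values of $\mathbf C^{1/2}\mathbf Z_2\mathbf B^{1/2}\mathbf Z_1\mathbf A^{1/2}$. We may therefore reorder and regroup the layers freely.

For a set $J$ of layers, let $\mathbf K_J$ be their $*$-product, and put

$$
x_J(m)=m^{|J|-1}\prod_{j\in J}\zeta_j(m),\qquad e_J=\sum_{j\in J}e_j .
$$

When $e_J<1$, define $X_J$ and $T_J$ by

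$$
X_J=\frac{me_J}{1-e_J},\qquad X_J'=\frac{2(X_J+T_J)}{m+X_J}. \tag{1}
$$

For a single layer these agree with §2.1. In general, $m,X_J,T_J$ are the predicted values of $P_1,P_2,P_3$ at $(\mathbf K_J,x_J)$.

Split the layers into two groups $A$ and $B$ such that $e_A(m_*)\ge\frac12\ge e_B(m_*)$, and such that either $A$ is a single layer or $e_A(m_*)\le\frac23$. To do so, take one layer with $e_j(m_*)\ge\frac13$ as a group if such a layer exists. Otherwise, collect layers until their sum first reaches $\frac13$.

Then $\lambda_{\max}$ has the law of $\|\mathbf K_A*\mathbf K_B\|$, with $\mathbf K_A$ and $\mathbf K_B$ independent, and $z=mx_Ax_B$. The purpose of this split is that only the last multiplication is close to critical.

### 3.2 Three estimates

The first estimate treats the last multiplication. Set $\beta=1/30$.

**Proposition 3.** *Let $\mathbf A,\mathbf B$ be deterministic, with $x_A>\|\mathbf A\|$ and $x_B>\|\mathbf B\|$. Let $a,b,w>0$ and $0<s<1$, and put $m=ab$ and $\nu=w^2/(1-s)$. Suppose that*

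$$
|P_1(\mathbf A,x_A)-m|\le\beta aw,\qquad |P_2(\mathbf A,x_A)-sa^2|\le\beta a^2w^2,
$$

*that the same bounds hold for $(\mathbf B,x_B,b)$, and that*

$$
\big|P_3(\mathbf A,x_A)/a^3+P_3(\mathbf B,x_B)/b^3-w^3\big|\le w^3/2 .
$$

*If $\nu$ is below an absolute constant, then*

$$
c(\nu,s)\le\mathbb P\big(\|\mathbf A*\mathbf B\|\ge mx_Ax_B\big)\le e^{-c_0/\nu}.
$$

*Here $c_0>0$ is absolute, and $c(\nu,s)>0$ is nondecreasing in $s$.*

The second estimate treats a group with any number of layers.

**Proposition 4.** *Suppose that $e_J(m)\le\frac23$. Put $\Lambda=(1+X_J+T_J)^{1/3}$ and $\chi=\Lambda^3/m^{3/2}$. If $\chi$ is below an absolute constant, then with probability $1-O(\chi^{1/12})$ we have $\|\mathbf K_J\|<x_J$ and, at $(\mathbf K_J,x_J)$,*

$$
|P_1-m|\lesssim\chi^{1/48}\Lambda,\qquad |P_2-X_J|\lesssim\chi^{1/48}\Lambda^2,\qquad |P_3-T_J|\lesssim\chi^{1/48}\Lambda^3 .
$$

The third estimate chooses $m$. For $m<m_*$, define

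$$
s=\frac{\sqrt{X_AX_B}}m,\qquad a^2=\frac{X_A}s,\qquad b^2=\frac{X_B}s,\qquad w^3=\frac{T_A}{a^3}+\frac{T_B}{b^3}. \tag{2}
$$

Then $ab=m$, and $s\to1$ as $m\uparrow m_*$. Let $m_\nu$ be the largest $m<m_*$ at which $w^2/(1-s)=\nu$.

**Proposition 5.** *Let $\nu$ be below an absolute constant, and let $\delta$ be small in terms of $\nu$. Then $m_\nu$ exists, $s(m_\nu)\gtrsim\nu$, and*

$$
\varphi(m_\nu)-\varphi(m_*)\asymp_\nu\delta,\qquad \varphi(m_{\nu/2})-\varphi(m_\nu)\gtrsim_\nu\delta .
$$

*With probability $1-O(\nu^{1/20})$, the pair $\mathbf K_A,\mathbf K_B$ satisfies the hypotheses of Proposition 3 at $m=m_\nu$, with the parameters (2).*

The proofs follow a resolvent along a Brownian interpolation, using the method of characteristics developed for Dyson Brownian motion [14,15]. Unlike those works, we stay at real spectral parameters and control the resolvent through the trace of its cube. This is what lets us avoid regularity assumptions on the edge.

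### 3.3 Proof of Theorem 1

Propositions 3 and 5 give

$$
\mathbb P\big(\lambda_{\max}\ge z(m_\nu)\big)\lesssim\nu^{1/20},\qquad \log\frac{z(m_\nu)}{\lambda_+}\lesssim_\nu\delta .
$$

Taking $\nu$ small proves the upper bound in (i).

For the lower bound we use Ehrhard's theorem [16]: if $F$ is a convex function of a standard Gaussian vector, then $y\mapsto\Phi^{-1}(\mathbb P(F\le y))$ is concave, where $\Phi$ is the normal distribution function. Its use for lower deviations follows [17].

Fix $\nu$ so that the exceptional event in Proposition 5 has probability at most $\varepsilon/8$. Let $c_1=c_1(\nu)\in(0,1)$ be the resulting lower bound in Proposition 3. Choose $\nu'\le\nu$ with $e^{-c_0/\nu'}\le c_1/2$. Condition on a pair $\mathbf K_A,\mathbf K_B$ that satisfies the hypotheses at both $m_\nu$ and $m_{\nu'}$.

The quantity $F=(\lambda_{\max}/\lambda_+)^{1/2}$ is a convex function of the remaining Gaussian matrix. Hence $h(y)=\Phi^{-1}(\mathbb P(F\le y))$ is concave. For some $C=C(\varepsilon)$,

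$$
h(1)\le\Phi^{-1}(1-c_1),\qquad h(1+C\delta)\ge\Phi^{-1}(1-c_1/2).
$$

Concavity gives $h(1-u\delta)\le\Phi^{-1}(1-c_1)-c_2u$ for $0<u<1/\delta$, where $c_2=c_2(\varepsilon)>0$. Taking $u$ large, and then $\delta$ small, completes the proof of (i).

For (ii), fix a small absolute $\nu$. The event $\lambda_{\max}<z(m_\nu)$ has probability at least $\frac12$. The event $\lambda_{\max}\ge z(m_{\nu/2})$ has probability bounded below. The logarithms of the two thresholds differ by at least a constant times $\delta$, so any shorter interval misses one of these events. ∎

## 4 Conclusion

The self-consistent equation for a Wishart product determines more than the limiting density. Its minimum locates the top eigenvalue, whether that eigenvalue lies at the bulk edge or is an outlier. Its curvature gives the size of the fluctuations. Theorem 2 shows that this description holds exactly when $\varpi\to0$.

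Three questions remain. The first is the limiting law of $\delta^{-1}\log(\lambda_{\max}/\lambda_+)$ for general covariances, which Theorem 1 shows to be tight and nondegenerate. The second is the minimum eigenvalue, for which the positivity used in Appendix B is unavailable. The third is the extension to non-Gaussian factors, for which layers can no longer be reordered.

## A Computing the derivatives for a group of layers

**Lemma 6.** *Let $J$ be a single layer or satisfy $e_J(m)\le\frac23$, and drop the subscript $J$. For $m\ge1$:*

(a) *$X^2/m\le T\lesssim X^{3/2}$, and $T(m')\lesssim T(m)$ for $m'\le m$.*

(b) *$|X'|/X+|T'|/T\lesssim(1+T^{1/3})/(m+X)$.*

(c) *$e'\asymp m(X+T)/(m+X)^3$.*

*Also, for all $m>0$ in this range of $e$, the ratio $X/m^2$ is nondecreasing and $me'\ge e(1-e)$.*

*Proof.* For one layer, $y_i'=y_i(1+y_i)/(m+X)$. This gives (1) and $T'=3(T+P_4)/(m+X)$. We also have

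$$
P_4\le T^{4/3},\qquad X^2/m\le T\le X^{3/2},\qquad m^2/n_j\le X\le m^2 .
$$

These prove (a) and (b) for one layer, and show that $e_j$ tends to $0$ and $1$ at the two ends of $(0,\infty)$.

For any group, (1) is equivalent to

$$
me'=2(1-e)^3T/m+e-2F(e),\qquad F(e)=\tfrac32e^2-e^3. \tag{3}
$$

By (3), the inequality $T\ge X^2/m$ is equivalent to $me'\ge e(1-e)$. The latter passes from layers to groups, because $\sum_je_j(1-e_j)\ge e_J(1-e_J)$. It follows from (1) that $mX'\ge2X$. This proves that $X/m^2$ is nondecreasing. Since $e'=(mX'-X)/(m+X)^2$, it also proves (c).

Now let $e_J\le\frac23$, so that $X_J\le2m$. Summing (3) over the layers gives

$$
(1-e_J)^3T_J=\sum_j(1-e_j)^3T_j+m\Big[F(e_J)-\sum_jF(e_j)\Big]. \tag{4}
$$

The function $F(e)/e$ increases on $[0,\frac23]$, so the bracket lies in $[0,\frac32e_J^2]$. Therefore

$$
T_J\asymp\sum_jT_j+X_J^2/m, \tag{5}
$$

which gives (a). Differentiating (4) gives

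$$
|T_J'|\lesssim\sum_jT_j'+T_Je_J'+e_J^2+me_Je_J' .
$$

By (a), (c) and $T_J^{2/3}\lesssim m$, every term is $O(T_J(1+T_J^{1/3})/m)$. The bound on $X_J'$ follows from (1) and $T_J\lesssim X_JT_J^{1/3}$. ∎

Two consequences will be used below. Since $1-e_j\ge1/(1+m)$ and $\sum_je_j(m_*)=1$, we have $\delta^3=\sum_je_j'(m_*)/m_*\ge1/(m_*^2(1+m_*))$. Applying (a) and (c) to the groups $A$ and $B$ gives an upper bound. Together,

$$
\delta\ge\frac1{1+m_*},\qquad\text{and}\qquad \delta\lesssim m_*^{-1/2}\ \text{ if }m_*\ge1. \tag{6}
$$

## B Computing the norm of a product of two matrices

We prove Proposition 3. Step I gives the upper bound on the probability, and Step II gives the lower bound.

### B.1 Step I: Following the resolvent

Let $\mathbf Z_t$ be a matrix of independent standard Brownian motions. For $0\le t\le1$, put

$$
\mathbf H_t=\begin{pmatrix}a\big(x_A\mathbf A^{-1}-(1-t)\mathbf I\big)&-\mathbf Z_t\\-\mathbf Z_t^\top&b\big(x_B\mathbf B^{-1}-(1-t)\mathbf I\big)\end{pmatrix},\qquad \mathbf G=\mathbf H_t^{-1}.
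$$

The blocks of $\mathbf G_0$ have eigenvalues $y_i(\mathbf A)/a$ and $y_i(\mathbf B)/b$. Moreover, $\mathbf H_1\succ0$ exactly when $\|\mathbf A*\mathbf B\|<mx_Ax_B$.

Let $\mathbf E_1,\mathbf E_2$ be the block projections. Let $\mathbf M^o$ denote the off-diagonal block part of a matrix $\mathbf M$. Define

$$
d_1=\operatorname{tr}\mathbf G_{11}-b,\quad d_2=\operatorname{tr}\mathbf G_{22}-a,\quad p_i=\operatorname{tr}(\mathbf E_i\mathbf G^2),\quad S_{ij}=\|\mathbf G_{ij}\|_F^2,\quad \tau_k=\operatorname{tr}\mathbf G^k,
$$

and set $\omega=1-st$ and $\pi_i=p_i-s/\omega$.

**Lemma 7.** *Suppose that $|d_i|\le w$, $\pi_i\le w^2$ and $\tau_3\le2w^3$ at $t=0$, and that $\nu=w^2/(1-s)$ is small. There is a stopping time $\vartheta$, with $\mathbb P(\vartheta\le1)\le e^{-c_0/\nu}$, such that for $t\le\vartheta\wedge1$,*

$$
\mathbf H_t\succ0,\qquad |d_i|\lesssim w/\omega,\qquad (\pi_i)_+\lesssim w^2/\omega^2,\qquad \tau_3\lesssim w^3/\omega^3. \tag{7}
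$$

*Proof.* Let $\mathbf W_t$ be the symmetric matrix with off-diagonal blocks $\mathbf Z_t,\mathbf Z_t^\top$ and zero diagonal blocks. For symmetric $\mathbf M$,

$$
d\mathbf W\,\mathbf M\,d\mathbf W=\big[\mathbf E_1\operatorname{tr}\mathbf M_{22}+\mathbf E_2\operatorname{tr}\mathbf M_{11}+\mathbf M^o\big]dt .
$$

Itô's formula therefore gives

$$
d\mathbf G=\mathbf G\,d\mathbf W\,\mathbf G+\mathbf G\mathbf U\mathbf G\,dt,\qquad \mathbf U=d_2\mathbf E_1+d_1\mathbf E_2+\mathbf G^o. \tag{8}
$$

Introduce

$$
\mathbf S=\begin{pmatrix}S_{12}&S_{11}\\S_{22}&S_{12}\end{pmatrix}.
$$

Its entries are nonnegative, and its row and column sums are $p_1,p_2$. Hence $\|\mathbf S\|\le\max_ip_i\le s/\omega+|\boldsymbol\pi_+|$.

Write $\mathbf d=(d_1,d_2)$ and $\boldsymbol\pi=(\pi_1,\pi_2)$. Applying (8) and Hölder's inequality for Schatten norms, we obtain

$$
\begin{aligned}
d\mathbf d&=\big[\mathbf S\mathbf d+O(\tau_3)\big]dt+dN_1,\\
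d\boldsymbol\pi&=\big[(\mathbf S+s/\omega)\boldsymbol\pi+O(\|\mathbf U\|\tau_3+\tau_4)\big]dt+dN_2,\\
d\tau_3&=\big[3p_2\operatorname{tr}(\mathbf E_1\mathbf G^3)+3p_1\operatorname{tr}(\mathbf E_2\mathbf G^3)+O(\|\mathbf U\|\tau_4+\tau_3^{5/3})\big]dt+dN_3 .
\end{aligned} \tag{9}
$$

The local martingale $N_k$ has quadratic variation rate $O(\tau_{2k+2})$. In the second line we used that the leading drift of $p_1$ is $S_{11}p_2+S_{12}p_1$, and symmetrically for $p_2$.

Consider the rescaled vector

$$
\mathbf v=\big(\omega\mathbf d/w,\ \omega^2\boldsymbol\pi_+/w^2,\ \omega^3\tau_3/w^3\big)\in\mathbb R^5 .
$$

Initially $|\mathbf v|^2\le8$. Let $\vartheta$ be the first time at which $|\mathbf v|^2=16$. Before $\vartheta$, the bound on $\tau_3$ prevents an eigenvalue of $\mathbf H_t$ from reaching zero, so (7) holds. Also $\|\mathbf U\|+\|\mathbf G\|\lesssim w/\omega$, and $\tau_k\le\tau_3^{k/3}$ for $k\ge3$.

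Put $\kappa=w^2/\omega^2$, so that $\int_0^1\kappa\,dt=\nu$. After rescaling, every error term in (9) and every quadratic variation rate is $O(\kappa)$.

The powers of $\omega$ cancel the leading growth. The linear drift of both $\omega\mathbf d$ and $\omega^2\boldsymbol\pi$ is given by the matrix $\mathbf S-s/\omega$, whose quadratic form is at most $|\boldsymbol\pi_+|\lesssim\kappa$. This bound also applies to the positive part, because $\langle\boldsymbol\pi_+,\mathbf S\boldsymbol\pi\rangle\le\langle\boldsymbol\pi_+,\mathbf S\boldsymbol\pi_+\rangle$. Likewise, the leading drift of $\omega^3\tau_3$ is at most $3|\boldsymbol\pi_+|\omega^3\tau_3$.

Itô's formula applies to $x\mapsto x_+^2$, since this function has a Lipschitz derivative. It shows that before $\vartheta$, the process $|\mathbf v|^2$ has drift at most $C\kappa$ and quadratic variation rate at most $C\kappa$. By the exponential martingale inequality, it increases by $8$ before time $1$ with probability at most $e^{-c_0/\nu}$. ∎

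The hypotheses of Proposition 3 imply those of Lemma 7. This proves the upper bound.

### B.2 Step II: Crossing the edge with positive probability

Assume the full hypotheses of Proposition 3. They give $w^3/2\le\tau_3\le\tau_2^{3/2}\le(2s+2\beta w^2)^{3/2}$ at $t=0$, and hence $w^2\le5s$.

Before $\vartheta$, the argument of Step I also applies to $|\omega^2\boldsymbol\pi/w^2|^2$, which starts below $2\beta^2$. As long as this quantity stays bounded, (9) shows that $\log(\omega^3\tau_3)$ has drift and quadratic variation rate $O(\kappa)$. Thus, for small $\nu$, with probability at least $0.9$ we have $\vartheta>1$ and, for all $t\le1$,

$$
|\boldsymbol\pi|\le2\beta w^2/\omega^2,\qquad \tau_3\ge w^3/(4\omega^3).
$$

Since $w^2/(s\omega)\le w^2/s+\nu\le6$, it follows that $p_i\asymp s/\omega$. Positivity of $\mathbf G$ gives $S_{12}\le\sqrt{S_{11}S_{22}}$, so $p_i\le\sqrt{S_{ii}}(\sqrt{p_1}+\sqrt{p_2})$. Consequently

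$$
S_{ii}\gtrsim s/\omega,\qquad \|\mathbf G\|\ge\tau_3/\tau_2\gtrsim w^3/\omega^2. \tag{10}
$$

Put $\eta=1-s$. In the rest of this step, constants depend only on $\nu$ and on a lower bound for $s$.

At time $t=s$ we have $\omega\asymp\eta$. Since $\|\mathbf G\|\le\|\mathbf G_{11}\|+\|\mathbf G_{22}\|$, (10) provides a unit vector $\boldsymbol\psi$, supported in one block and measurable at time $s$, with $\boldsymbol\psi^\top\mathbf G_s\boldsymbol\psi\ge c\eta^{-1/2}$.

By (8) and $|\mathbf G\boldsymbol\psi|^2\le\|\mathbf G\|\boldsymbol\psi^\top\mathbf G\boldsymbol\psi$, the process $\log\boldsymbol\psi^\top\mathbf G_t\boldsymbol\psi$ has drift and quadratic variation rate $O(\kappa)$. Therefore the following event $\mathcal G$, defined at time $t=1$, has probability at least $\frac12$:

$$
\mathbf H_1\succ0,\qquad c\le\sqrt\eta\,\boldsymbol\psi^\top\mathbf G\boldsymbol\psi\le C,\qquad \sqrt\eta\,\|\mathbf G_{ii}\|_F\ge c\quad(i=1,2).
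$$

Suppose that $\boldsymbol\psi$ lies in the second block; the other case is symmetric. Write $(\mathbf Z_1-\mathbf Z_s)\boldsymbol\psi=\sqrt\eta\,\mathbf g$. Condition on the past at time $s$ and on $(\mathbf Z_1-\mathbf Z_s)(\mathbf I-\boldsymbol\psi\boldsymbol\psi^\top)$. Then $\mathbf g$ is standard Gaussian. With probability at least $\frac14$, the conditional probability of $\mathcal G$ is at least $\frac14$. Fix such a conditioning.

The compression $\mathbf H'$ of $\mathbf H_1$ to $\boldsymbol\psi^\perp$ does not depend on $\mathbf g$, so it is positive definite. Let $\sqrt\eta f(\mathbf g)$ be the Schur complement of $\mathbf H'$ in $\mathbf H_1$. Then $\mathbf H_1\succ0$ exactly when $f>0$.

The function $f$ is a concave quadratic polynomial. Its quadratic part is $-\mathbf g^\top\mathbf R\mathbf g$, where $\mathbf R=\sqrt\eta\,(\mathbf H'^{-1})_{11}$. Block inversion gives

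$$
\sqrt\eta\,\boldsymbol\psi^\top\mathbf G\boldsymbol\psi=\frac1f,\qquad \sqrt\eta\,\mathbf G_{11}=\mathbf R+\frac{\nabla f\,\nabla f^\top}{4f}.
$$

On $\mathcal G$ we thus have $f\le C$ and $\|\mathbf R\|_F+C|\nabla f|^2\ge c$. A quadratic polynomial satisfies $\operatorname{Var}f\ge2\|\mathbf R\|_F^2$ and $\operatorname{Var}f\ge\frac12\mathbb E|\nabla f|^2$. Hence $\operatorname{Var}f\ge c$. Chebyshev's inequality gives $\mathbb Ef\le C+2\sqrt{\operatorname{Var}f}$.

It remains to show that for every $u>0$ there is $c(u)>0$ such that every nonconstant concave quadratic polynomial satisfies

$$
\mathbb P\big(f<\mathbb Ef-u\sqrt{\operatorname{Var}f}\big)\ge c(u).
$$

After centering, scaling and rotation, $f=\sum_i[b_ig_i-r_i(g_i^2-1)]$ with $r_i\ge0$ and $\sum_i(b_i^2+2r_i^2)=1$. Order the terms by decreasing variance. Any sequence of such polynomials has a subsequence along which every coefficient converges. By Lyapunov's central limit theorem, it converges in law to a sum of the same form plus an independent Gaussian, with total variance one.

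At least one independent summand of the limit is unbounded below. The limit therefore gives positive mass to $(-\infty,-u)$, and the claim follows by contradiction.

We conclude that $\mathbb P(f<0)\ge c$, which completes the proof of Proposition 3. ∎

## C Computing the spectral sums for a subcritical group

We prove Proposition 4. Relabel $J=\{1,\dots,|J|\}$ and write $[\ell]=\{1,\dots,\ell\}$. Put $\theta=\chi^{1/48}$, and consider the four points

$$
m_i=m(1-i\theta/\Lambda),\qquad i=0,1,2,3 .
$$

At these points we track the error

$$
\mathcal E_\ell=\Psi(\mathbf K_{[\ell]},x_{[\ell]})-\Psi^\circ_\ell,\qquad \Psi_\ell^\circ(m)=\sum_{j\le\ell}\Psi(\boldsymbol\Sigma_j,\zeta_j(m))-(\ell-1)m .
$$

Call $\ell$ *good* if $\|\mathbf K_{[\ell]}\|<x_{[\ell]}(m)$ and $|\mathcal E_\ell(m_i)-\mathcal E_\ell(m_0)|\le\theta^4$ for all $i$. The index $\ell=1$ is good. Step I shows that goodness implies the conclusion of the proposition. Step II shows that goodness persists.

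### C.1 Step I: From the determinant to the spectral sums

Suppose that $\ell$ is good. Use the variable $\xi=\Lambda x_{[\ell]}(m)/x$. Since $(\log x_{[\ell]})'=-1/(m+X_{[\ell]})$, the four points have spacings $\asymp\theta$ in $\xi$, and $\xi\asymp\Lambda$ throughout the window that they span.

Regard $\Psi(\mathbf K_{[\ell]},x)$ and $\Psi_\ell^\circ$ as functions $f$ and $f_\circ$ of $\xi$. Then $\xi^kf^{(k)}=(k-1)!\,P_k$. Using $d\Psi_\ell^\circ/dm=1-e_{[\ell]}$ and (1), we also find

$$
\xi f_\circ'=m,\quad \xi^2f_\circ''=X,\quad \xi^3f_\circ'''=2T,\quad \xi^4f_\circ^{(4)}=2(m+X)T'-6T .
$$

Here $X,T$ belong to the group $[\ell]$, and $m$ denotes the running variable. By Lemma 6 and (5), $f_\circ'''$ and $f_\circ^{(4)}$ are bounded.

For $k=1,2,3$, the $k$th divided difference of $f-f_\circ$ is $O(\theta^{4-k})$. Hence $(f-f_\circ)^{(k)}=O(\theta^{4-k})$ at some point of the window. In particular, $f'''$ is bounded at one point.

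The inequality $P_4\le P_3^{4/3}$ gives $0\le f^{(4)}\lesssim(f''')^{4/3}$. The window has length $O(\theta)$, so $f'''$ and $f^{(4)}$ are bounded throughout it. Integrating successively gives $(f-f_\circ)^{(k)}=O(\theta)$ on the window for $k=1,2,3$. Thus, at every $m_i$,

$$
|P_1-m_i|\lesssim\theta\Lambda,\qquad |P_2-X_{[\ell]}|\lesssim\theta\Lambda^2,\qquad |P_3-T_{[\ell]}|\lesssim\theta\Lambda^3. \tag{11}
$$

### C.2 Step II: Adding one layer

Let $\ell$ be good, and condition on $\mathbf A=\mathbf K_{[\ell]}$. Put $j=\ell+1$ and $\mathbf B=\boldsymbol\Sigma_j$. Define

$$
\bar X=X_{[\ell]}(m)+\frac m{10},\qquad s^2=\frac{\bar XX_j(m)}{m^2},\qquad a^2=\frac{\bar X}s,\qquad w^2=C_1\min(s,\chi^{1/3}),
$$

where $C_1$ is a large absolute constant. Since $e_{[\ell]}+e_j\le\frac23$, we have $X_{[\ell]}X_j/m^2\le\frac14$, and hence $s^2<\frac12$. Also $s^2\asymp e_j$, so the values of $s^2$ over all layers have bounded sum.

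Run the flow of Appendix B for each $m_i$, with $b=m_i/a$, $x_A=x_{[\ell]}(m_i)$ and $x_B=\zeta_j(m_i)$. Use the same Brownian motion for all four flows.

We check the hypotheses of Lemma 7. We have $a^2\asymp m/s$, $b^2\asymp ms$ and $\Lambda^2=\chi^{2/3}m$. By (11) and the monotonicity of $X_j/m^2$, at time zero

$$
|d_1|\lesssim\chi^{1/3}\sqrt s,\qquad d_2=0,\qquad p_1,p_2\le s .
$$

Using both $T_j\lesssim\Lambda^3$ and $T_j\le X_j^{3/2}$, we also get

$$
\tau_3\lesssim\chi s^{3/2}+\min(\chi s^{-3/2},s^{3/2})\lesssim\min(s^{3/2},\chi^{1/2}).
$$

So Lemma 7 applies for large $C_1$. Stop all four flows at the first of their stopping times. The probability of stopping early is at most $4e^{-c/w^2}\lesssim w^6\lesssim s^2\chi^{1/3}$. Until then,

$$
\|\mathbf G\|+\|\mathbf U\|\lesssim w,\qquad \tau_2\lesssim s .
$$

Itô's formula gives

$$
d(-\log\det\mathbf H_t)=(d_1d_2-ab+S_{12})\,dt+2\langle\mathbf G_{12},d\mathbf Z\rangle .
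$$

Comparing the determinants at $t=0$ and $t=1$, on the event of no early stopping, yields

$$
\mathcal E_{\ell+1}(m_i)-\mathcal E_\ell(m_i)=\int_0^1(d_1d_2+S_{12})\,dt+2\int_0^1\langle\mathbf G_{12},d\mathbf Z\rangle. \tag{12}
$$

We now estimate these terms for the stopped processes.

**The off-diagonal block.** In (8), the martingale term has squared Frobenius rate $O(s^2)$. The drift has Frobenius norm $O(w^2\sqrt s)$. Since $\mathbf G_{12}$ starts at zero, $\mathbb ES_{12}\lesssim s^2$.

**The product $d_1d_2$.** The drift of $d_i$ is $(\mathbf S\mathbf d)_i+\operatorname{tr}(\mathbf E_i\mathbf G\mathbf G^o\mathbf G)$. This is $O(sw+\|\mathbf G\|S_{12})=O(sw)$. The quadratic variation rate of $d_i$ is at most $4\|\mathbf G\|^2S_{12}$. Thus $d_i(t)-d_i(0)$ has $L^2$ norm $O(sw)$, and

$$
\mathbb E|d_1d_2|\lesssim(\chi^{1/3}\sqrt s+sw)\,sw\lesssim s^2\chi^{1/3}.
$$

**The difference of two flows.** Let $\mathbf G$ and $\widetilde{\mathbf G}$ correspond to $m_0$ and $m_i$, and put $\mathbf D=\mathbf G-\widetilde{\mathbf G}$. Between these two points, $\log x_A$, $\log x_B$ and $\log b$ change by $O(1/\Lambda)$. Each $y_k$ therefore changes by $O(y_k(1+y_k)/\Lambda)$. Using $P_4\le P_3^{4/3}$ in each block, we obtain

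$$
\|\mathbf D_0\|_F^2\lesssim s\chi^{2/3}+\frac{X_j+T_j}{\Lambda ms}.
$$

The martingale part of $d\mathbf D$ is $\mathbf D\,d\mathbf W\,\mathbf G+\widetilde{\mathbf G}\,d\mathbf W\,\mathbf D$. Its drift has Frobenius norm $O(w^2\sqrt s)$. Grönwall's inequality gives $\mathbb E\|\mathbf D_t-\mathbf D_0\|_F^2\lesssim s\|\mathbf D_0\|_F^2+w^4s$. Since $\mathbf D_0$ is block diagonal,

$$
\mathbb E\|\mathbf D_{12}\|_F^2\lesssim v_j:=s^2\chi^{1/3}+\frac{X_j+T_j}{\Lambda m}.
$$

By Cauchy–Schwarz, the two values of $S_{12}$ then differ by $O(s\sqrt{v_j})$ in $L^1$.

Subtract (12) at $m_0$ from (12) at $m_i$. The result is a martingale increment of conditional variance $O(v_j)$, plus a term of conditional $L^1$ norm $O(s^2\chi^{1/3}+s\sqrt{v_j})$. By (5),

$$
\sum_jv_j\lesssim\chi^{1/3}+\Lambda^2/m\lesssim\chi^{1/3}.
$$

Sum the increments until a flow stops early or an index fails to be good. By Doob's inequality and Cauchy–Schwarz, the maximum of the partial sums has expectation $O(\chi^{1/6})$. It exceeds $\theta^4=\chi^{1/12}$ with probability $O(\chi^{1/12})$.

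The total probability of early stopping is $O(\chi^{1/3})$. Each completed flow has $\mathbf H_1\succ0$, which supplies the norm bound in the definition of goodness. Hence every index is good with probability $1-O(\chi^{1/12})$, and (11) proves Proposition 4. ∎

## D Computing the distance to the edge

We prove Proposition 5. By (6), $m_*\gtrsim1/\delta$ is large.

### D.1 Step I: The deterministic scale

Lemma 6 gives $w^2\lesssim s$ for $m\ge1$, and $s\le m/m_*$. So $w^2/(1-s)<\nu$ at $m=c\nu m_*$, for a small absolute $c$. This ratio diverges as $m\uparrow m_*$. Therefore $m_\nu$ exists.

On $I=[m_\nu,m_*)$ we have $w^2/(1-s)\ge\nu$. Hence $s\gtrsim\nu$ and $m\gtrsim\nu m_*$.

For $J=A,B$, the ratio of $X_J/m^2$ to its value at $m_*$ is at most one. The product of these two ratios is at least $s^2$. Consequently, on $I$,

$$
X_J\asymp_\nu X_J(m_*),\qquad m+X_A\asymp_\nu a^2,\qquad m+X_B\asymp m .
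$$

Put $\gamma=(e_A'+e_B')/m$ and $\Gamma(m)=\int_m^{m_*}\gamma$, so that $\gamma(m_*)=\delta^3$. Lemma 6(c) gives

$$
\gamma\asymp\sum_{J=A,B}\frac{X_J+T_J}{(m+X_J)^3}\asymp_\nu\frac{w^3}{a^3}. \tag{13}
$$

In the last step, the terms containing $X_J$ in the numerator are $O_\nu(1/(ma^2))$. They are absorbed because $T_A/a^6\ge s^2/(ma^2)$.

Next,

$$
1-s^2=(1-e_A-e_B)\frac{(m+X_A)(m+X_B)}{m^2},\qquad 1-e_A-e_B=m|\varphi'|\asymp_\nu m\Gamma. \tag{14}
$$

Combining (13) and (14),

$$
\frac{w^2}{1-s}\asymp_\nu\frac{\gamma^{2/3}}\Gamma. \tag{15}
$$

By Lemma 6(a) and (13), $\gamma\lesssim_\nu\delta^3$ on $I$. By Lemma 6(b), the logarithmic derivatives of $X_J$ and $T_J$ are then $O_\nu(\delta)$. It follows that $\gamma\gtrsim_\nu\delta^3$ at the points of $I$ within $1/\delta$ of $m_*$.

At any other point of $I$ we have $\Gamma\gtrsim_\nu\delta^2$. The left side of (15) is at least $\nu$, so again $\gamma\gtrsim_\nu\delta^3$. Thus, throughout $I$,

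$$
\gamma\asymp_\nu\delta^3,\qquad |\varphi'|\asymp_\nu\Gamma\asymp_\nu\delta^3(m_*-m).
$$

Evaluating (15) at $m_\nu$ gives $m_*-m_\nu\asymp_\nu1/\delta$. Integrating $\varphi'$ gives $\varphi(m_\nu)-\varphi(m_*)\asymp_\nu\delta$.

Apply the same estimates with $\nu/2$. On $[m_{\nu/2},m_\nu]$ we have $\gamma/\Gamma\lesssim_\nu\delta$. By (14) and Lemma 6(b), the logarithmic derivative of $w^2/(1-s)$ is $O_\nu(\delta)$ there. This quantity changes by a factor of two across the interval, so the interval has length $\gtrsim_\nu1/\delta$. Since $|\varphi'|\gtrsim_\nu\delta^2$ on it, the second estimate in Proposition 5 follows.

### D.2 Step II: Verifying the random hypotheses

Set $m=m_\nu$. For a group consisting of one layer, $P_1,P_2,P_3$ equal their predicted values exactly. Let $J\in\{A,B\}$ contain several layers, so that $e_J(m_*)\le\frac23$. Let $J'$ be the other group, and let $a_J\in\{a,b\}$ be the scale attached to $J$.

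Put $r=T_J/m^{3/2}$, which satisfies $r\lesssim1$. We claim that

$$
r\lesssim\nu^{3/5}+m^{-1/2}. \tag{16}
$$

By Lemma 6, $e_J'(m')\gtrsim T_J(m)/m'^2$ on $[m,m_*]$. Integrating gives $1-m/m_*\lesssim1/(r\sqrt m)$. We may assume that $r\sqrt m$ exceeds a large constant, since otherwise (16) holds. Then $m\ge m_*/2$.

We have $X_{J'}(m_*)=m_*^2/X_J(m_*)\ge m_*/2$. By (1) and Lemma 6(a), the derivative of $\log(1+X_{J'}^{-1/2})$ is at least $-C/m$. Hence

$$
X_{J'}(m)^{-1/2}\lesssim(1-m/m_*)+m^{-1/2}\lesssim\frac1{r\sqrt m}.
$$

It follows that $a_J^2=m\sqrt{X_J/X_{J'}}\lesssim m/r$. Therefore $\nu^{3/2}\ge w^3\ge T_J/a_J^3\gtrsim r^{5/2}$, which proves (16).

For small $\delta$, Proposition 4 now applies with $\chi\lesssim\nu^{3/5}$. Its failure probability is $O(\nu^{1/20})$. It remains to show that its errors $C\chi^{1/48}\Lambda^k$ are at most $\beta(a_Jw)^k$ for $k=1,2,3$. From (2) and $T_{J'}\ge X_{J'}^2/m$,

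$$
(a_Jw)^3\ge T_J+sX_J .
$$

If $T_J\ge1+X_J$, then $\Lambda^3\le2(a_Jw)^3$, and it suffices that $\nu$ be small.

Otherwise $\Lambda^3\le2+2X_J\lesssim m$, so $\chi\lesssim m^{-1/2}$. Lemma 6(a) gives $X_{J'}\lesssim m^2$, so $X_J=s^2m^2/X_{J'}\gtrsim_\nu1$. Hence $\Lambda\lesssim_\nu a_Jw$, and it suffices that $\delta$ be small in terms of $\nu$. ∎

## E Computing the range of validity of the edge formula

We prove Theorem 2. Theorem 1 gives (b) ⇒ (a).

### E.1 Step I: Sufficiency

As $m\to0$, we have $X_j/m^2\to\rho_j$. From $X_j'\le2(X_j+X_j^{3/2})/m$ it follows that $m(1+X_j^{-1/2})$ is nondecreasing. Together with the monotonicity of $X_j/m^2$, this gives

$$
X_j\ge\rho_jm^2\ \text{ for all }m,\qquad X_j\le4\rho_jm^2\ \text{ if }m\sqrt{\rho_j}\le\tfrac12. \tag{17}
$$

Suppose that $\varpi\le1/16$, and take $m=\varpi^{-1/2}/4\ge1$. The layer with the largest $\rho_j$ has $e_j\le m/(1+m)$. The other layers contribute at most $4\varpi m=1/(4m)<1/(1+m)$ in total.

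Thus $\sum_je_j(m)<1$, and so $m_*>m$. By (6), $\delta\lesssim\varpi^{1/4}$. This proves (c) ⇒ (b).

### E.2 Step II: Necessity

Suppose that (a) holds while $\varpi\ge\varpi_0>0$ along a subsequence. Normalize $\operatorname{tr}\boldsymbol\Sigma_j=1$, and put $R=\sum_j\rho_j$.

We have $\log(m\zeta_j)=\int_0^me_j(m')\,dm'/m'$. By (17) and $X_j\le m^2$, this gives $m\zeta_j\ge1+\rho_jm$ and $\zeta_j(1)\le e^{4\rho_j}$. Hence

$$
R\le\lambda_+\le e^{4R}.
$$

Since $\mathbb E\lambda_{\max}\le\mathbb E\operatorname{tr}\mathbf K=1$, statement (a) forces $R$ to be bounded.

Let $q_k(\mathbf A)=\mathbb E_{\mathbf g}(\mathbf g^\top\mathbf A\mathbf g)^k$, where $\mathbf g$ is standard Gaussian. Rotation invariance, applied one layer at a time, gives

$$
\mathbb Eq_k(\mathbf K)=\prod_jq_k(\boldsymbol\Sigma_j).
$$

The $p$th cumulant of $\mathbf g^\top\mathbf A\mathbf g$ is $2^{p-1}(p-1)!\operatorname{tr}\mathbf A^p$. Comparing cumulants with those of gamma variables gives

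$$
\prod_{i<k}(1+2i\rho_j)\le q_k(\boldsymbol\Sigma_j)\le1+C_k\rho_j,\qquad q_k(\mathbf K)\le(\operatorname{tr}\mathbf K+2k\lambda_{\max})^k .
$$

In particular, $\lambda_{\max}^k\le(\operatorname{tr}\mathbf K)^k\le q_k(\mathbf K)$ has bounded expectation for each $k$. Also,

$$
\prod_j(1+2i\rho_j)\ge2i^2\sum_j\rho_j(R-\rho_j)\ge2i^2\varpi_0^2 .
$$

Therefore

$$
\mathbb Eq_k(\mathbf K)\ge(2\varpi_0^2)^{k-1}\big((k-1)!\big)^2. \tag{18}
$$

For an upper bound, let $r_k(\mathbf A)$ be the sum, over ordered $k$-tuples of distinct indices, of the products of the corresponding eigenvalues. The Cauchy–Binet formula gives $\mathbb Er_k(\mathbf K)=\prod_jr_k(\boldsymbol\Sigma_j)\le1$. Choosing the indices one at a time gives $r_k(\mathbf K)\ge(\operatorname{tr}\mathbf K-k\lambda_{\max})_+^k$. Thus

$$
q_k(\mathbf K)\le2^k\big[r_k(\mathbf K)+(3k\lambda_{\max})^k\big].
$$

By (a), the boundedness of $\lambda_+$ and uniform integrability, $\limsup\mathbb Eq_k(\mathbf K)\le(Ck)^k$, with $C$ independent of $k$. This contradicts (18) for large $k$. Hence (a) ⇒ (c). ∎
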